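\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\newcommand{\HH}{\mathcal H}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\begin{document}

\title{Exact analyticity and elastic unitarity of the pion form factor in the relativistic constituent model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that the pion form factor in the instant form of relativistic quantum mechanics (RQM) can satisfy the analyticity and elastic unitarity conditions of quantum field theory exactly. For every constituent mass $M>m_\pi$ there are quark--antiquark wave functions for which the cut starts at $4m_\pi^2$, the quark threshold $4M^2$ is absent, and the phase in the elastic region is the given $\pi\pi$ phase shift. They exist arbitrarily close to any wave function with finite mean squared invariant mass, so the spacelike predictions of the model are retained. For $M<m_\pi$ no such wave function exists.}

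\maketitle

\section{Introduction}

The aim of this paper is to find out whether a relativistic model with two constituents can give a pion form factor with exactly the analytic structure required by quantum field theory (QFT). The form factor $F_\pi(t)$, $t=-Q^2$, is measured in electroproduction for $t<0$ \cite{HuB08} and in $e^+e^-$ annihilation for $t>4m_\pi^2$. In QFT both sets of data belong to one function, holomorphic in the plane cut from $4m_\pi^2$ to infinity. On the elastic part of the cut its phase is the $P$-wave $\pi\pi$ phase shift \cite{Wat54}. Since quarks are confined, nothing happens at the threshold $4M^2$ for producing two constituents of mass $M$.

Constituent models describe the spacelike data well, but these three properties are hard for them to reproduce. Direct continuation of a light-front overlap gives a cut from the quark threshold \cite{ChJ01}, and a recent construction with complex contours works below that threshold \cite{Cho26}. Hadronic singularities are usually supplied by additional degrees of freedom, such as vector mesons in the quark--photon vertex \cite{MeF04} or two-pion states in the interaction kernel \cite{MiS21}. Numerical continuation from $t<0$ gives a smoothed resonance region \cite{BiR26}.

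We work in the instant form of RQM with the modified impulse approximation of Krutov and Troitsky \cite{KrT02}. Its large-$Q^2$ behavior was studied in \cite{TrT13,KrR26}. The work closest to ours is the analytic continuation by Krutov, Nefedov and Troitsky \cite{KrN13}, reviewed by Krutov, Polezhaev and Troitsky \cite{KrP16}. There a pair of complex poles of the wave function produces the $\rho$ peak. The cut, however, starts at $4M^2$, and unitarity is checked only numerically and holds approximately.

Here both defects are removed without new degrees of freedom. We first prove that the form factor is always singular at or below $4M^2$, which excludes $M<m_\pi$. For $M>m_\pi$ we then prove that it can be made exactly equal to the Omn\`es function times a conformal polynomial. The two-pion threshold arises as an anomalous threshold, from a branch point of order $-1/4$ in the wave function. The rest of the cut is obtained by solving a nonlinear inverse problem. This is an existence theorem, and its limitations are listed at the end of Sect.~\ref{sec-main}.

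Anomalous thresholds themselves are well known \cite{KaS58,IvM26}, and their relation to hadronic singularities in confining theories was discussed by Jaffe and Mende \cite{JaM92}. We know of no earlier proof that a two-body wave function can reproduce the physical cut and phase exactly.

\section{Pion form factor in the instant form of RQM}
\label{sec-ff}

In RQM the interaction is added to the mass operator of the free pair \cite{BaT53}. The pion is described by a real wave function $u(k)$ with $\int u^2k^2dk=1$, and its form factor is \cite{KrT02,KrP16}
\begin{equation}
F_\pi=\int d\sqrt s\,d\sqrt{s'}\,\varphi(k)\,g_0(s,Q^2,s')\,\varphi(k'),\qquad
\varphi=s^{1/4}k\,u(k),\quad s=4(k^2+M^2).
\label{ffpi}
\end{equation}
Put $\sigma=s+s'+Q^2$, $\lambda=\sigma^2-4ss'$ and $\xi^2=ss'Q^2-M^2\lambda$. The free two-particle form factor is
$$
g_0=\frac{\sigma Q^2\,\vartheta(\xi^2)}{8kk'\lambda^{3/2}\sqrt{1+Q^2/4M^2}}
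\Big\{\sigma G_E\cos(\omega_1+\omega_2)+\frac{\xi}{M}G_M\sin(\omega_1+\omega_2)\Big\}.
$$
Here $\vartheta$ is the step function, and $G_{E,M}$ are the Sachs form factors summed over the constituents. With $\Lambda=2M+\sqrt s+\sqrt{s'}$, the Wigner rotation angles are
$$
\omega_1=\arg\big[M\sigma+\sqrt{ss'}\Lambda+i\xi\big],\qquad
\omega_2=\arg\big[M\sigma\Lambda+\sqrt{ss'}(Q^2+4M^2)+i\Lambda\xi\big].
$$
We set the sum of the anomalous quark moments to zero (its fitted value is about $0.03$ \cite{TrT13}), so that $G_E=G_M=f_q(t)$.

The spin rotation can then be eliminated. Let $w=M\sigma+i\xi$, so that $|w|^2=ss'(Q^2+4M^2)$. The two expressions in square brackets are $w+\sqrt{ss'}\Lambda$ and $w(\bar w+\sqrt{ss'}\Lambda)/\sqrt{ss'}$. Hence $\omega_1+\omega_2=\arg w$, and the braces equal $f_q|w|/M$. Thus $F_\pi=f_qI$, where
\begin{equation}
I=\int ds\,ds'\,\psi(s)\psi(s')\,K\,\vartheta(\xi^2),\qquad
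K=\frac{Q^2\sigma}{\lambda^{3/2}},\qquad \psi=\tfrac14 s^{1/4}u .
\label{I}
\end{equation}

This kernel is known from the dispersion approach, as is its equivalence to a light-front overlap (see, e.g., \cite{AnM95,DeD08}). We need the overlap in the form
\begin{equation}
I=\int_0^\infty d\mu(y)\int d^2l\;\psi\big(s(y,\vec l+\vec Q/2)\big)\,\psi\big(s(y,\vec l-\vec Q/2)\big),
\label{LF}
\end{equation}
$$
d\mu=\frac{y\,dy}{\pi(1+y)^2},\qquad s(y,\vec l\,)=M^2\frac{(1+y)^2}{y}+y\,\vec l^{\;2},\qquad \vec Q=(Q,0).
$$
To verify it, replace $\vec l$ by the two arguments $s,s'$ of $\psi$ and put $x=1/(1+y)$. The density in $(s,s')$ becomes
$$
\frac1\pi\int\frac{x\,dx}{\sqrt{-\lambda x^2+2Q^2\sigma x-Q^2(Q^2+4M^2)}} .
$$
The radicand has discriminant $16Q^2\xi^2$. For $\xi^2>0$ its roots lie in $(0,1)$, and the integral between them equals $K$.

Equation (\ref{LF}) gives $I(0)=\int u^2k^2dk$. By the Schwarz inequality, two normalized wave functions satisfy
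\begin{equation}
|I_u-I_{\bar u}|\le 2\Big[\int(u-\bar u)^2k^2dk\Big]^{1/2}\quad\mbox{for all } t\le0 .
\label{cont}
\end{equation}

\section{Parameters of the model and conditions of field theory}
\label{sec-par}

Besides $M$, the following quantities are regarded as given.

1) The quark form factor $f_q$, with $f_q(0)=1$. It is real for $t<0$, and is holomorphic and free of zeros in the plane cut from some $t_q>4M^2$. Outside any sector around the positive axis, $f_q^{\pm1}$ grow at most like a power of $|t|$. Pointlike quarks, $f_q=1$, are allowed. So is the logarithmic form factor of \cite{KrP16}, for which $t_q\approx12.6M^2$.

2) The end $t_{\rm in}>t_0=4m_\pi^2$ of the elastic region. It may be chosen above the $\rho$ resonance.

3) A H\"older continuous function $\delta(t)$, $t\ge t_0$, which equals the $P$-wave $\pi\pi$ phase shift for $t\le t_{\rm in}$ and is constant at large $t$. Near threshold $\delta=(t-t_0)^{3/2}d(t)$ with $d$ holomorphic. We assume $d(t_0)>0$, since the physical scattering volume is positive.

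Introduce the Omn\`es function \cite{Omn58} and the conformal variable
$$
\Omega(t)=\exp\Big[\frac t\pi\int_{t_0}^\infty\frac{\delta(t')\,dt'}{t'(t'-t)}\Big],\qquad
z(t)=\frac{\sqrt{t_{\rm in}-t}-\sqrt{t_{\rm in}}}{\sqrt{t_{\rm in}-t}+\sqrt{t_{\rm in}}} .
$$
The functions $\Omega^{\pm1}$ grow at most like a power of $|t|$. The difference $\ln\Omega-(t_0-t)^{3/2}d(t)$ is holomorphic at $t_0$.

We look for wave functions such that
\begin{equation}
F_\pi(t)=\Omega(t)\,P(z(t)),
\label{goal}
\end{equation}
where $P$ is a real polynomial with a zero of sufficiently high order at $z=1$. Representations of this type are standard in dispersive data analyses (see, e.g., \cite{CoH19}).

A function (\ref{goal}) is holomorphic in the plane cut from $4m_\pi^2$ and obeys the unsubtracted dispersion relation. It satisfies the unitarity condition
$$
\im F_\pi=F_\pi\,e^{-i\delta}\sin\delta,\qquad t_0<t<t_{\rm in}.
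$$
Its boundary values on the cut are analytic wherever $\delta$ is, except at $t_{\rm in}$. In particular, it has no quark threshold.

\section{First singularity of the form factor}
\label{sec-first}

Let $T\ge0$ be the largest number such that $I(t)$ continues holomorphically to a neighborhood of $[0,T)$. For $0<\alpha\le\pi/2$ define
$$
D_\alpha=\{\,s=4M^2\cosh^2(a/2):\ |\im a|<\alpha\,\}.
$$
This is the interior of a branch of a hyperbola, and $D_{\pi/2}$ is the half-plane $\re s>2M^2$.

\medskip\noindent{\bf Statement 1.} {\it
(i) For every normalized wave function, $T\le4M^2$.

(ii) If $T\ge4M^2\sin^2\alpha$, then $\psi$ extends holomorphically to $D_\alpha$.

(iii) Let $\psi$ be holomorphic in $D_\alpha$ and $O(|s|^{-p})$, $p>1/2$, in each $D_{\alpha'}$ with $\alpha'<\alpha$. Then $I$ is holomorphic in $Q$ for $|\im Q|<2M\sin\alpha$.}
\medskip

Let $\Psi_y(\vec b)$ be the unitary Fourier transform of $\psi(s(y,\vec l\,))$ in $\vec l$. Then
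\begin{equation}
I=\int d\mu(y)\int d^2b\,|\Psi_y(\vec b)|^2e^{iQb_1}.
\label{dens}
\end{equation}
So $I$ is the characteristic function of a probability distribution, the transverse density \cite{Sop77}. If a characteristic function continues analytically along the imaginary axis to $|\im Q|<\sqrt T$, its defining integral converges absolutely in that strip \cite[Sect.~7.1]{Luk70}. By rotation invariance, for $2\kappa<\sqrt T$,
$$
\int n(y)\,d\mu(y)<\infty,\qquad n(y)=\int d^2b\,|\Psi_y|^2e^{2\kappa|\vec b|}.
$$

Whenever $n(y)<\infty$, the function $\psi(s(y,(l,0)))$ is even and holomorphic in $|\im l|<\kappa$. In any smaller strip it is bounded by $Cn(y)^{1/2}$, with $C$ independent of $y$. Hence $\psi$ extends to the parabolic region
$$
\Pi_y=\{M^2(1+y)^2/y+yl^2:\ |\im l|<\kappa\}.
$$
These regions are convex and any two of them share a real half-line, so the extensions agree.

Suppose that $T>4M^2$, and take $\kappa>M$. The measure $\mu$ has infinite mass at $y=\infty$, so $n(y_j)\to0$ along some sequence $y_j\to\infty$. A fixed $s>4M^2$ corresponds to
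$$
l^2=s/y_j-M^2(1+1/y_j)^2\to-M^2 .
$$
Thus $|\psi(s)|\le Cn(y_j)^{1/2}\to0$. This contradicts the normalization and proves (i).

Now put $\kappa=M\sin\alpha'$ with $\alpha'<\alpha$, and $s/2M^2-1=w_1+iw_2$. The region $\Pi_y$ is given by
$$
w_1>\frac{1+w_2^2/\sin^2\alpha'}{2y}+\frac{y\cos^2\alpha'}{2}.
$$
The minimum of the right-hand side over $y$ is $\cos\alpha'\,(1+w_2^2/\sin^2\alpha')^{1/2}$. So the union of the $\Pi_y$ is $D_{\alpha'}$, which proves (ii).

Conversely, for $|\im Q|<2M\sin\alpha'$ both arguments of $\psi$ in (\ref{LF}) lie in $D_{\alpha'}$. Their real parts are at least $\cos^2\alpha'$ times their values at $\im Q=0$. Since $s^{-p}$ is a normalizable wave function, the integral of the modulus is uniformly bounded. Morera's theorem gives (iii).

Two conclusions follow. First, (\ref{goal}) is impossible for $M<m_\pi$. Second, $T=4M^2$ for the wave functions used in \cite{KrP16}: the Gaussian, the power law $(1+k^2/b^2)^{-n}$ with $b^2>M^2/2$, and the resonance function with its fitted parameters. All of them satisfy (iii) with $\alpha=\pi/2$.

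From now on $M>m_\pi$, and we fix $\alpha<\pi/2$ and the tip $s_0$ of $D_\alpha$ by
\begin{equation}
\sin\alpha=\frac{m_\pi}{M},\qquad s_0=2M^2+2M\sqrt{M^2-m_\pi^2}.
\label{alpha}
\end{equation}

\section{Analytic continuation in the rapidity plane}
\label{sec-rap}

We use units $2M=1$ and the variables
$$
s=\cosh^2\frac a2,\qquad Q=\sinh\frac\eta2,\qquad \eta=\zeta+i\theta,\qquad
\tau(a)=\tanh\frac a2,\qquad h(a)=\tau(a)\psi(s).
$$
The function $h$ is odd, and $\psi\,ds=s\,h\,da$. The point $t_0$ corresponds to $\eta=\pm2i\alpha$, and $s_0$ to $a=\pm i\alpha$.

For $\eta>0$ the region $\xi^2>0$ is $|a-a'|<\eta<a+a'$. It can be replaced by the half-plane $a+a'>\eta$. Indeed, $h$ is odd, so the parts with $a<0$ or $a'<0$ cancel the parts $|a-a'|>\eta$ of the positive quadrant. Therefore $4\tau(\eta)I=B(h,h)$, where
\begin{equation}
B(h_1,h_2)(\eta)=\iint_{v+v'>\zeta}dv\,dv'\,h_1(a)h_2(a')R(a,a',\eta),\qquad a=v+\frac{i\theta}2,\quad a'=v'+\frac{i\theta}2,
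\label{B}
\end{equation}
\begin{equation}
R=4\tau(\eta)ss'K=\frac{4ss'}{\sinh\eta}\,\nu_+^{1/2}\nu_-^{1/2}(\nu_++\nu_-),\qquad
\nu_\pm=\frac1{1+q_\pm^2},\qquad q_\pm=\frac{\cosh\frac a2\pm\cosh\frac{a'}2}{Q}.
\label{R}
\end{equation}
So far $\theta=0$. We shall see that (\ref{B}) also gives the analytic continuation.

Fix $p>1$ and put $\langle v\rangle=(1+v^2)^{1/2}$, $\varpi(v)=\langle v\rangle\cosh pv$. Let $\HH^r_\alpha$ be the space of functions holomorphic in $|\im a|<\alpha$ and real on the real axis, with finite norm
$$
\|f\|_{\alpha,r}=\sup_{|y|<\alpha}\|\varpi(v)f(v+iy)\|_{H^r}.
$$
Here $H^r$ is the Sobolev space on the line. By Plancherel's theorem it is a Hilbert space, with the equivalent norm
\begin{equation}
\Big[\sum_\pm\big\|\langle\rho\rangle^r\cosh(\alpha\rho)\,\hat f(\rho\pm ip)\big\|^2_{H^1}\Big]^{1/2},\qquad
\hat f(\rho)=\int f(v)e^{i\rho v}dv .
\label{Fnorm}
\end{equation}

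We call a function \emph{rapidly decreasing} if it decreases faster than any exponential as $|\re a|\to\infty$. A \emph{test function} is entire and rapidly decreasing in every horizontal strip. The following standard facts are consequences of (\ref{Fnorm}).

(a) Convolution maps $\HH^r_\alpha\times\HH^{r'}_\alpha$ boundedly into $\HH^{r+r'}_{2\alpha}$, because $H^1$ is an algebra.

(b) A sequence bounded in $\HH^{r'}_\alpha$ and convergent in $\HH^0_\alpha$ converges in $\HH^r_\alpha$ for $r<r'$.

(c) Test functions are dense, as one sees by convolving and multiplying with Gaussians.

(d) Suppose that $\varpi f$ is square integrable on all lines of the strip, locally uniformly. Then the supremum may be restricted to the \emph{outer lines} $\alpha/2\le|y|<\alpha$.

\medskip\noindent{\bf Statement 2.} {\it For odd $h_1,h_2\in\HH^0_\alpha$, the function $B(h_1,h_2)$ is odd and holomorphic in $|\theta|<2\alpha$. For $\zeta>0$ it is given by (\ref{B}). It satisfies
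\begin{equation}
\|B\|_{2\alpha,1}\le C\|h_1\|_{\alpha,0}\|h_2\|_{\alpha,0},
\label{B1}
\end{equation}
\begin{equation}
B''=-(h_1*h_2)'-\ell\cdot(\tau h_1*\tau h_2)+N,\qquad \ell=\tfrac12(\tau-3/\tau).
\label{B2}
\end{equation}
The $H^1$ norms of $\varpi N$ on the outer lines $\alpha\le|\theta|<2\alpha$ are also bounded by the right-hand side of (\ref{B1}).}
\medskip

We first locate $q_\pm$. Let $\zeta>0$, $0\le\theta\le2\alpha$ and $v+v'\ge\zeta$; negative $\theta$ follow by conjugation. We have
$$
q_+=\frac2Q\cosh\frac{a+a'}4\cosh\frac{v-v'}4,\qquad
q_-=\frac2Q\sinh\frac{a+a'}4\sinh\frac{v-v'}4 ,
$$
$$
\arg Q\in\Big[\frac\theta2,\frac\pi2\Big),\qquad
\arg\sinh\frac{a+a'}4\in\Big[\frac\theta4,\frac\pi2\Big),\qquad
\arg\cosh\frac{a+a'}4\in\Big[0,\frac\theta4\Big].
$$
If $\zeta$ is bounded away from zero, these three arguments are bounded away from $\pi/2$. Then $q_\pm$ stay in a closed double sector around the real axis that excludes the imaginary directions. So $\nu_\pm^{1/2}$ are holomorphic and bounded.

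If $\zeta\le1$ and $\theta\ge\alpha$, the argument of $q_-$ modulo $\pi$ is at most $\pi/2-\alpha/4$ in absolute value, while $|q_+|\ge\sqrt2/\cosh\frac12>1$. So $\nu_\pm$ are bounded here too.

At fixed $a,a'$ we have $\partial_\eta\nu_\pm=\nu_\pm(1-\nu_\pm)/\tau(\eta)$. Consequently, for $\zeta\ge1$ or $|\theta|\ge\alpha$,
\begin{equation}
|\partial_\eta^jR|\le Ce^{|v|+|v'|-\zeta},\qquad j\le3 .
\label{Rbound}
\end{equation}
The same bound holds locally uniformly for all $\zeta>0$.

In the variables $a-\eta/2$, $a'-\eta/2$ the domain of integration in (\ref{B}) is real and independent of $\eta$. Hence (\ref{B}) is holomorphic for $\zeta>0$. Statement 1(iii), whose proof also applies to two different wave functions, gives holomorphy near the imaginary axis. Since $I$ is even in $Q$, $B$ is odd and holomorphic in the whole strip.

Next we evaluate $R$ on the boundary $a+a'=\eta$. For real variables,
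$$
R=\frac{\Phi(Z')}{\Phi(Z)},\qquad \Phi(Z)=\frac{Z}{(Z^2-1)^{3/2}},\qquad Z=\cosh\frac\eta2,\qquad Z'=\frac{s+s'+Z^2-1}{2\sqrt{ss'}} .
$$
On the boundary $Z'=Z$ and $\partial Z'/\partial Z=1+\tau(a)\tau(a')$. This gives
$$
R=1,\qquad \partial_\eta R=\ell(\eta)\,\tau(a)\tau(a'),
$$
and these identities persist under continuation. Differentiating (\ref{B}) in $\zeta$ now yields
$$
B'=-h_1*h_2+\iint h_1h_2\,\partial_\eta R .
$$
A second differentiation yields (\ref{B2}) with $N=\iint h_1h_2\,\partial_\eta^2R$. In turn, $N'$ is a boundary integral containing $\partial^2_\eta R$ plus a half-plane integral containing $\partial_\eta^3R$.

Put $H_j(v)=\varpi(v)|h_j(v+i\theta/2)|$. By (\ref{Rbound}) and $\langle\zeta\rangle\le\langle v\rangle+\langle v'\rangle$,
\begin{equation}
\varpi(\zeta)\,|h_1h_2\,\partial_\eta^jR|\le C\,H_1(v)H_2(v')\Big(\frac1{\langle v\rangle}+\frac1{\langle v'\rangle}\Big)e^{-(p-1)(v+v'-\zeta)} .
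\label{Young}
\end{equation}
Here $H_j\in L^2$ and $H_j/\langle v\rangle\in L^1$. Young's inequality therefore bounds the weighted $L^2$ norms of all the above integrals by $C\|h_1\|_{\alpha,0}\|h_2\|_{\alpha,0}$. Parity extends the bounds to $\zeta<0$, and (d) completes the proof.

\section{Linearized inverse problem for the wave function}
\label{sec-lin}

Let $X$ and $Y$ be the odd parts of $\HH^1_\alpha$ and $\HH^{11/4}_{2\alpha}$. The elements of $Y$ have two continuous derivatives in the closed strip. To accommodate the $P$-wave threshold we add one singular function to each space:
$$
\tilde X=X\oplus\mathbb R h_*,\qquad h_*=\frac{a\,e^{-a^2}}{(a^2+\alpha^2)^{1/4}};\qquad\quad
\tilde Y=Y\oplus\mathbb R e_*,\qquad e_*=\eta\, e^{-\eta^2}(\eta^2+4\alpha^2)^{3/2}.
$$

For $h\in\tilde X$ we have $\psi=A(s-s_0)^{-1/4}+O(1)$ near $s_0$. For $E\in\tilde Y$, the function $E/4\tau$ near $t_0$ is $J(E)(t_0-t)^{3/2}$ plus a $C^2$ function. The numbers $A$ and $J(E)$ are nonzero multiples of the coefficients of $h_*$ and $e_*$, respectively.

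\medskip\noindent{\bf Statement 3.} {\it
(i) The bilinear map $B:\tilde X\times\tilde X\to\tilde Y$ is bounded, and
\begin{equation}
J(B(h_1,h_2))=c_\alpha A_1A_2,\qquad
c_\alpha=\frac{\sqrt2\,\pi^{3/2}}{6\,\Gamma(1/4)^2\sin\alpha\,\cos^4(\alpha/2)\sqrt{\cos\alpha}} .
\label{calpha}
\end{equation}

(ii) Let $h_0=\gamma h_*+f$ with $\gamma\ne0$. Here $f$ is odd, real on the real axis, and holomorphic and rapidly decreasing in a strip wider than $|\im a|\le\alpha$. Then, for all $p>1$ outside a discrete set, the operator $B(h_0,\cdot):\tilde X\to\tilde Y$ has a closed range of finite codimension.}
\medskip

We use the standard Fourier asymptotics at a branch point. Let a rapidly decreasing function be holomorphic in a wider strip, except for vertical cuts going outwards from $\pm i\alpha$. Suppose that near $i\alpha$ it is a holomorphic function plus $C(a)(\alpha+ia)^{-\beta}$, with $C$ holomorphic. Wrapping the contour around the cut gives the Fourier transform
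\begin{equation}
\frac{2\pi}{\Gamma(\beta)}\,\rho^{\beta-1}e^{-\alpha\rho}\big[C(i\alpha)+O(1/\rho)\big],\qquad \re\rho\to+\infty,
\label{Hankel}
\end{equation}
uniformly for bounded $\im\rho$. The limit $\re\rho\to-\infty$ follows by parity, and derivatives in $\rho$ are controlled by Cauchy's estimates. In particular, convolution with $h_*$ or $\tau h_*$ raises the index $r$ by $3/4$.

If $h_1\in\tilde X$ and $h_2\in X$, all terms of (\ref{B2}), multiplied by $\varpi$, are therefore bounded in $H^{3/4}$ on the outer lines. Hence $B(h_1,h_2)\in Y$, with a bilinear bound.

For $h_1=h_2=h_*$ the same holds for the last two terms of (\ref{B2}), since the transform of $\tau h_**\tau h_*$ is $O(\rho^{-3/2}e^{-2\alpha\rho})$. The first term has the transform ${\rm const}\cdot\rho^{-1/2}e^{-2\alpha\rho}[1+O(1/\rho)]$. Its leading part is removed by subtracting a multiple of $e_*''$, and the rest belongs to $\HH^{3/4}_{2\alpha}$. So $B(h_*,h_*)\in\tilde Y$.

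To find the coefficient, note that near $i\alpha$
$$
h\simeq iA\tan(\alpha/2)\,(2/\sin\alpha)^{1/4}(\alpha+ia)^{-1/4}.
$$
Applying (\ref{Hankel}) with $\beta=1/4$ to $h$, and with $\beta=-1/2$ to $h*h$, we find the leading singular part of $B'$:
$$
-\frac{4\pi^{3/2}}{\Gamma(1/4)^2}\,A^2\tan^2\frac\alpha2\,\Big(\frac2{\sin\alpha}\Big)^{1/2}(2\alpha+i\eta)^{1/2}.
$$
We integrate, divide by $4\tau(2i\alpha)=4i\tan\alpha$, and use $t_0-t\simeq(2\alpha+i\eta)\sin\alpha\cos\alpha$. This gives (\ref{calpha}) and proves (i).

For (ii) we show that $B(h_0,\cdot)$ differs by a compact operator from convolution with
$$
m(a)=\frac1{s(a)}\int_a^\infty s(a')h_0(a')\,da' .
$$
The function $m$ is even and rapidly decreasing, and $m'=-h_0-\tau m$. It has the form required in (\ref{Hankel}), with $\beta=-3/4$ and $C(i\alpha)\neq0$. Hence the entire function $\hat m$ has the exact order $|\rho|^{-7/4}e^{-\alpha|\re\rho|}$ at large $|\re\rho|$. It therefore has finitely many zeros in each horizontal strip.

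Choose $p$ so that no zeros lie on $\im\rho=\pm p$. By (\ref{Fnorm}), convolution with $m$ maps $X$ onto the set of those $E\in Y$ for which $\hat E$ vanishes, with multiplicities, at the zeros of $\hat m$ in $|\im\rho|<p$. This subspace is closed and has finite codimension.

Let $D\chi=B(h_0,\chi)-m*\chi$. The first term of (\ref{B2}) cancels:
$$
(D\chi)''=(\tau m*\chi)'-\ell\cdot(\tau h_0*\tau\chi)+N .
$$
Since $\tau m\in\HH^1_\alpha$, the operator $D$ is bounded from $X$ to $\HH^3_{2\alpha}$. By (b), $D:X\to Y$ is compact if $D:X\to\HH^0_{2\alpha}$ is compact. On a rectangle $|\zeta|\le L$, $|\theta|\le2\alpha$, the Arzel\`a--Ascoli theorem applies. It remains to show that the norm of the part $\zeta>L$ tends to zero as $L\to\infty$, uniformly on the unit ball of $X$.

The convolution $m*\chi$ is given by (\ref{B}), with $h_1=h_0$, $h_2=\chi$, and $R$ replaced by
$$
R_\infty=s(a)/s(\eta-a').
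$$
This kernel also obeys (\ref{Rbound}) with $j=0$. Let $\zeta\to\infty$ with $v$ and $\zeta-v'$ fixed. Then $q_\pm^2\to e^{a'-\eta}$, and (\ref{R}) gives $R-R_\infty\to0$, uniformly in $\theta$.

For $\zeta>L$, the estimate (\ref{Young}) for $D\chi$ thus acquires a factor $\epsilon_L(v,\zeta-v')$. This factor is bounded and tends to zero pointwise as $L\to\infty$. So $\varpi|D\chi|$ is dominated by the convolution of $\varpi|\chi|$ with
$$
k_L(w)=C\int_w^\infty dv\,\sup_{|\theta|<2\alpha}\big[\varpi(v)|h_0(v+i\theta/2)|\big]\,e^{-(p-1)(v-w)}\epsilon_L(v,w).
$$
The supremum is integrable in $v$, as its only singularity is $|v|^{-1/4}$. By dominated convergence $\|k_L\|_{L^1}\to0$, and so $D$ is compact.

A compact perturbation preserves the property of having a closed range of finite codimension. So does the extension from $X,Y$ to $\tilde X,\tilde Y$. This proves (ii).

\section{Wave functions with the two-pion threshold and exact unitarity}
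\label{sec-main}

We can now prove the main result. In its statement ordinary units are restored.

\medskip\noindent{\bf Statement 4.} {\it Let $M>m_\pi$, and let $f_q$, $t_{\rm in}$, $\delta$ be as in Sect.~\ref{sec-par}. Let $\bar u$ be a real normalized wave function with $\int s\,\bar u^2k^2dk<\infty$. Let $G$ be a real continuous function on $[t_1,t_{\rm in}]$, where $t_0<t_1<t_{\rm in}$. Then for every $\varepsilon>0$ there is a real normalized wave function $u$ whose form factor (\ref{ffpi}) has exactly the form (\ref{goal}), and
\begin{equation}
\int s\,(u-\bar u)^2k^2dk<\varepsilon,\qquad\qquad |P(z(t))-G(t)|<\varepsilon\quad\mbox{for } t_1\le t\le t_{\rm in}.
\label{close}
\end{equation}
The corresponding $\psi$ is holomorphic in $D_\alpha$. Near the point $s_0$ of (\ref{alpha}),
\begin{equation}
\psi=A(s-s_0)^{-1/4}+O(1),\qquad A^2=\frac{4M^2\,d(t_0)}{c_\alpha}\,\frac{F_\pi(t_0)}{f_q(t_0)} .
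\label{A}
\end{equation}}

We return to units $2M=1$. Put $U=\Omega/f_q$, regarded as an even function of $\eta$. In a strip $|\theta|\le\theta_1$ with $2\alpha<\theta_1<\pi$, its only singularities are the vertical cuts from $\pm2i\alpha$. There $U^{\pm1}=O(e^{n|\zeta|})$ for some $n$. For a fixed integer $j_0\ge2(p+n+1)$, define the linear space
$$
\mathcal W=\{\,4\tau\,U\,P(z):\ P\mbox{ is a real polynomial divisible by }(1-z)^{j_0}\,\}.
$$
Equation (\ref{goal}) means that $B(h,h)\in\mathcal W$. The threshold behavior of $\Omega$ singles out the continuous functional
$$
\Theta(E)=J(E)-d(t_0)\,\frac{E}{4\tau}\Big|_{\eta=2i\alpha},\qquad E\in\tilde Y .
$$
The proof has three steps.

\medskip
{\it 1. A starting wave function.} We have $\int s\,u^2k^2dk=\int_0^\infty s^2h^2da$, which is bounded by $C\|h\|^2_{\alpha,0}$. Odd polynomials times $e^{-a^2}$ are dense in the norm defined by this integral. Choose such a function $h_1\neq0$ close to the function $\bar h$ that corresponds to $\bar u$.

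Let $I_1$ be the integral (\ref{I}) for $h_1$. It is regular at $t_0$ by Statement 1(iii), and (\ref{dens}) gives $I_1(t_0)\ge I_1(0)>0$. Put
$$
h_0=h_1+\gamma\,r_\epsilon,\qquad r_\epsilon=h_*-a\,e^{-a^2}(a^2+\alpha^2+\epsilon)^{-1/4}.
$$
As $\epsilon\to0$, $r_\epsilon\to0$ in $\HH^0_\alpha$, while its singular coefficient is unchanged. By (\ref{B1}) and (\ref{calpha}), with a constant $c>0$,
$$
\Theta(B(h_0,h_0))=c\gamma^2-d(t_0)I_1(t_0)+o(1),\qquad
\Theta(B(h_0,h_1))=-d(t_0)I_1(t_0)+o(1),
$$
uniformly for bounded $\gamma$.

For small $\epsilon$ the first expression vanishes at some $\gamma$ near $[d(t_0)I_1(t_0)/c]^{1/2}>0$. We obtain $h_0$ arbitrarily close to $h_1$, such that
\begin{equation}
E_0=B(h_0,h_0)\in\ker\Theta,\qquad B(h_0,h_1)\notin\ker\Theta .
\label{start}
\end{equation}
These conditions do not depend on $p$. We now fix $p$ as in Statement 3(ii).

\medskip
{\it 2. The closure of $\mathcal W$ in $\tilde Y$ is $\ker\Theta$.} We use the following criterion. Suppose that a holomorphic function and its first three derivatives are bounded in $|\theta|<2\alpha$ by
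\begin{equation}
Ce^{-(p+1)|\zeta|}\big(1+|\eta^2+4\alpha^2|^{-1/2}\big).
\label{crit}
\end{equation}
Then its $\HH^{17/6}_{2\alpha}$ norm is $O(C)$, by the Sobolev embedding $W^{3,3/2}(\mathbb R)\subset H^{17/6}(\mathbb R)$. Note that $17/6>11/4$.

Let $\phi$ be odd, real on the real axis, and holomorphic in some strip $|\theta|\le\theta_1$, with $|\phi|\le C_\phi e^{-(p+n+1)|\zeta|}$ there. Near $\pm2i\alpha$ we have
$$
U=U_1+(\eta^2+4\alpha^2)^{3/2}U_2
$$
with holomorphic $U_1,U_2$. So $U\phi$ minus a suitable multiple of $e_*$ obeys (\ref{crit}). Thus $U\phi\in\tilde Y$, with norm $O(C_\phi)$ for fixed $\theta_1$. Also $\Theta(U\phi)=0$, by the threshold form of $\ln\Omega$. Since $1-z=O(e^{-|\zeta|/2})$, this gives $\mathcal W\subset\ker\Theta$.

Conversely, let $E\in\ker\Theta$. We first approximate it by functions $U\phi$ with rapidly decreasing $\phi$. Subtracting a real multiple of $U\eta e^{-\eta^2}$, we may assume that $E(\pm2i\alpha)=0$. Then $J(E)=0$, that is, $E\in Y$. By (c), and a small correction proportional to $\eta e^{-\eta^2}$, we may assume that $E$ is a test function vanishing at $\pm2i\alpha$.

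Put $\phi=E/U_\epsilon$, where $U_\epsilon(\eta)=U((1-\epsilon)\eta)$. This $\phi$ is holomorphic and rapidly decreasing in a slightly wider strip. Near $\pm2i\alpha$, the second and third derivatives of $U/U_\epsilon$ are $O(|\eta\mp2i\alpha|^{-1/2})$ and $O(|\eta\mp2i\alpha|^{-3/2})$, uniformly in $\epsilon$. Because $E$ vanishes at these points,
$$
U\phi-E=E\,(U/U_\epsilon-1)
$$
obeys (\ref{crit}) uniformly in $\epsilon$. It tends to zero in $\HH^0_{2\alpha}$, and hence in $Y$ by (b).

It remains to replace $\phi$ by $4\tau P(z)$. Take $\theta_1$ so close to $2\alpha$ that $\phi$ is holomorphic for $|\theta|\le\theta_1$ and $\sin^2(\theta_1/2)<t_1$. In the $z$ plane this strip, together with infinity, becomes a closed Jordan region. It is disjoint from the segment $z([t_1,t_{\rm in}])$, and the union of the two sets has a connected complement.

The even function $\phi/[4\tau(1-z)^{j_0}]$ is holomorphic in $z$ inside the region and continuous on it, with value zero at $z=1$. Extend it to the segment by $G/(1-z)^{j_0}$. By Mergelyan's theorem \cite{Rud87}, it is a uniform limit of polynomials on the union. By symmetry the polynomials can be taken real.

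Multiplying back by $4\tau U(1-z)^{j_0}$, we conclude that every $E\in\ker\Theta$ is the limit in $\tilde Y$ of a sequence in $\mathcal W$. Moreover, the polynomials $P$ of this sequence converge uniformly to $G$ on the segment.

\medskip
{\it 3. Solution of the nonlinear equation.} Let $\mathcal R$ be the range of $B(h_0,\cdot)$. It is closed and of finite codimension, so $\mathcal R+\mathcal W$ is closed. This sum contains $\ker\Theta$ by step 2. By (\ref{start}) it also contains an element outside $\ker\Theta$, so it is the whole of $\tilde Y$.

Choose a finite-dimensional $\mathcal V\subset\mathcal W$ with $\mathcal R+\mathcal V=\tilde Y$. The smooth map
$$
\tilde X\times\mathcal V\to\tilde Y,\qquad (h,V)\mapsto B(h,h)-V,
$$
has a surjective derivative at $(h_0,0)$. By the implicit function theorem in Hilbert space, for every $E$ near $E_0$ there are $h$ and $V$ such that
\begin{equation}
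B(h,h)=E+V,\qquad \|h-h_0\|_{\tilde X}+\|V\|_{\tilde Y}\le C\|E-E_0\|_{\tilde Y}.
\label{IFT}
\end{equation}

Now let $E$ run through the sequence in $\mathcal W$ that converges to $E_0$ according to step 2. Then $B(h,h)\in\mathcal W$ exactly, and $h\to h_0$. Since $\mathcal V$ is fixed and finite-dimensional, the polynomial belonging to $V$ tends to zero uniformly on the segment.

Finally we normalize $h$. This preserves the condition $B(h,h)\in\mathcal W$. The normalization factor is as close to one as we wish, because $h$ is close to $\bar h$. This proves (\ref{goal}) and (\ref{close}). Relation (\ref{A}) is the equation $\Theta(B(h,h))=0$ in ordinary units. The proof is complete.

\medskip
Let us discuss what the result means for the model. By (\ref{cont}) and (\ref{close}), $F_\pi/f_q$ changes arbitrarily little on the whole spacelike axis. So does the decay constant \cite{TrT13},
$$
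f_\pi=\frac{\sqrt3M}{\pi}\int\frac{u(k)\,k^2dk}{(k^2+M^2)^{3/4}},
$$
by the Schwarz inequality.

For the wave functions listed in Sect.~\ref{sec-first} (with $n\ge2$ in the power law), $\bar h$ belongs to $\HH^0_\alpha$ for some $p>1$. The test function $h_1$ can then be chosen close to $\bar h$ in that space. By (\ref{B1}), the charge radius is then also retained to any accuracy. The choice $G=|F_\pi^{\rm exp}/\Omega|$ reproduces the measured modulus on $[t_1,t_{\rm in}]$, including the $\rho$ peak.

Each $u$ obtained above is the ground state of an admissible mass operator. Let $\hat M_0=\sqrt s$, and let $\hat\Pi$ project onto the internal state $u$. Put
$$
\hat M_I=m_\pi\hat\Pi+(1-\hat\Pi)\hat M_0(1-\hat\Pi).
$$
The interaction $\hat M_I-\hat M_0$ has rank at most two on the internal space and is rotation invariant. It thus satisfies the Bakamjian--Thomas conditions \cite{BaT53}. Since $\hat M_0\ge2M>m_\pi$, the lowest eigenvalue of $\hat M_I$ is $m_\pi$.

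The result has the following limitations.

1) The wave function is not obtained in closed form, and the interaction is nonlocal.

2) We do not bound the degree of $P$, or its size on $(t_0,t_1)$ and on the inelastic cut. If the chosen spacelike and timelike curves are not parts of one analytic function, $P$ must become large somewhere as $\varepsilon\to0$. For a target close to $E_0$, estimate (\ref{IFT}) does control the correction.

3) The form factors constructed here fall faster than $1/Q^2$. We do not obtain the QCD asymptotics, which in \cite{TrT13,KrP16} is reached by sending $M$ to zero.

4) The case $M=m_\pi$ and nonzero anomalous quark moments are not treated.

\section{Conclusions}

The pion form factor in the instant form of RQM has the following properties. For any wave function it is singular at or below $4M^2$, so that $M\ge m_\pi$ is necessary for agreement with QFT. For every $M>m_\pi$, including the values $0.22$ and $0.32$~GeV used in \cite{KrP16}, there are wave functions that give the cut from $4m_\pi^2$, exact elastic unitarity with the given $\pi\pi$ phase, and no quark threshold. These wave functions are dense, so the spacelike successes of the model are retained. The ones constructed here have a branch point $(s-s_0)^{-1/4}$, whose position is fixed by $M$ and $m_\pi$ and whose strength is fixed by the $\pi\pi$ scattering volume and the threshold value of the form factor.

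Thus the quark threshold and the approximate unitarity found earlier are properties of the wave functions that were used. They are not forced by a fixed number of constituents.

\end{document}
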